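# Which modal logics have a Lovász theorem? A classification over all semirings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Comer showed that homomorphism counts capture graded, positive-existential and hybrid modal logic, and that no semiring and no class of test structures captures basic or positive modal logic. We replace this list by a classification. We allow arbitrary families of monadic generalized modalities (monotone ones when negation is absent) and determine exactly which logics are captured over which semirings. Apart from logics that see only the letters and out-degrees of the root, there are three kinds: exact counting, positive-existential logic, and a new family that counts modulo a prime up to prescribed scalars. The classification also holds with backward and global modalities, and we prove a corresponding one for hybrid logic.

## 1. Previous results

Fix a finite signature of proposition letters and actions, with at least one letter q and one action R. A *structure* is a finite labelled transition system with a distinguished root. We write hom(F,M) for the number of root-preserving homomorphisms from F to M.

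An equivalence ≡ on structures **has a Lovász theorem over a semiring S** if there is a class 𝒞 of structures such that

$$M\equiv M'\iff \hom(F,M)\cdot 1_S=\hom(F,M')\cdot 1_S\quad\text{for all }F\in\mathcal C.$$

A logic has a Lovász theorem if its equivalence does. The classical examples, over ℕ, are isomorphism [7] and finite-variable counting logic [5]. The closest previous results are the following.

* Comer [2] proved Lovász theorems for positive-existential modal logic over the Boolean semiring and for graded modal logic over ℕ, each also with backward or global modalities. He did the same for hybrid logic over ℕ. These results cover some infinite structures too. The finite graded case is due to Dawar, Jakl and Reggio [3].
* Comer also proved that no relation between bisimilarity and directed-simulation equivalence has a Lovász theorem over any semiring. Earlier negative results, for finite-variable first-order logic, are in [1].
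* Lichter, Pago and Seppelt [6] proved a Lovász theorem over 𝔽ₚ for finite-variable logic with quantifiers that count modulo a prime p.
* Van Dobben de Bruyn et al. [4] gave an axiomatic characterisation of homomorphism indistinguishability relations on graphs, for exact counts.

Comer asked for a concise necessary condition for a logic to have a Lovász theorem. For the modal logics defined next, we give an explicit necessary and sufficient condition, for every semiring.

## 2. New results

### Semirings

Write m θ n if m·1_S = n·1_S. This is a congruence of (ℕ,+,·). If it is equality, we say that S *counts exactly*. Otherwise there are t ≥ 0 and P ≥ 1 such that θ = θ_{t,P}, where

$$m\ \theta_{t,P}\ n\iff m=n,\ \text{ or }\ m,n\ge t\text{ and }m\equiv n \pmod P.$$

We say that S has *characteristic P* if θ = θ_{0,P}. The case θ = θ_{1,1} means that 1+1 = 1 ≠ 0 in S.

### Logics

For a finite set X and a multiset μ ∈ ℕ^X, write |μ| for its total mass and μ(Y) for the mass of Y ⊆ X. For a numerical function f, put μ(f) = Σₓ μ(x)f(x). We write g₍*₎μ as $g_*\mu$ for the image of μ under a map g, and δₓ for a singleton.

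An *n-ary modality* (n ≥ 1) is any set $Q\subseteq\mathbb N^{\{0,1\}^n}$. The formula Q_R(φ₁,…,φₙ) holds at a state if the multiset of truth-value patterns of (φ₁,…,φₙ) at its R-successors belongs to Q. Examples are ◇, □, and the graded, modular, majority and Presburger modalities. Call Q *monotone* if μ+δ_s ∈ Q and s ≤ s′ imply μ+δ_{s′} ∈ Q.

Let 𝒬 be any family of modalities, each available for every action.

* The *Boolean logic* ML(𝒬) has the letters, ⊤, ⊥, ∧, ∨, ¬ and the modalities in 𝒬.
* For monotone 𝒬, the *positive logic* ML⁺(𝒬) is the same without ¬.

Below, L is a logic of either kind. We write L\* for L itself or its extension by backward modalities, global modalities, or both. These apply the members of 𝒬 to the converses of the actions and to the universal relation, respectively.

Call L *blind* if any two structures whose roots have the same letters and the same out-degree for each action are L-equivalent. We exclude this degenerate case.

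A *colour set* is a nonempty finite poset X. When L is Boolean, we require the order to be trivial. For μ,ν ∈ ℕ^X, define the *one-step equivalence*

$$\mu\approx\nu\iff \big(f_*\mu\in Q\Leftrightarrow f_*\nu\in Q\big)\text{ for all }n\text{-ary }Q\in\mathcal Q\text{ and all monotone }f:X\to\{0,1\}^n.$$

It is preserved by monotone maps of colour sets. We single out three kinds of logic.

* L is **exact** if ≈ is equality on every colour set.
* A positive L is **existential** if every modality is a combination, using ⊤, ⊥, ∧, ∨, of expressions $\Diamond\bigwedge_{j\in J}\varphi_j$, and Q(φ,…,φ) means ◇φ for some Q ∈ 𝒬.
* Let p be a prime and H a subgroup of $\mathbb F_p^\times$. Let H₀ be either a subgroup of $\mathbb F_p^\times$ containing H, or the symbol ∗. A Boolean L is **modular of type (p,H,H₀)** if μ ≈ ν holds exactly when, after reduction modulo p,
  * |μ| ≠ 0 and ν ∈ Hμ, or
  * |μ| = |ν| = 0, and either H₀ = ∗ or ν ∈ H₀μ.

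**Theorem A.** Let L be a Boolean or positive logic that is not blind, and let S be any semiring. Then L\* has a Lovász theorem over S if and only if one of the following holds.

1. S counts exactly and L is exact.
2. 1+1 = 1 ≠ 0 in S, and L is existential.
3. S has characteristic pᵉ for a prime p and some e ≥ 1, and L is modular of some type (p,H,H₀).

Every type (p,H,H₀) occurs. The relation defining it is preserved by all maps and reflected by injections, so one can take its classes on the sets {0,1}ⁿ as the modalities. For instance, the single modality "φ holds at an odd number of successors and fails at an even number" has type (2,{1},∗).

For A ⊆ ℕ, let ⟨A⟩φ say that the number of successors satisfying φ lies in A.

**Corollary B.** Let 𝒜 be a family of subsets of ℕ containing a set other than ∅ and ℕ. Write m E n if m and n lie in the same members of 𝒜. The Boolean logic with the modalities ⟨A⟩, A ∈ 𝒜, has a Lovász theorem over some semiring if and only if E is one of:

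* equality;
* m ≡ n (mod p), for a prime p;
* m ≡ ±n (mod p), for an odd prime p.

Thus, for m ≥ 2, modal logic with counting modulo m has a Lovász theorem exactly when m is prime. The logic whose only modality is "the number of φ-successors is divisible by m" has one exactly when m is 2 or 3.

Let HL(𝒬) be ML(𝒬) extended by state variables, the binder ↓ and the operator @, without nominals. The *monadic logic of 𝒬* is built from unary predicates, equality, Boolean connectives, and the members of 𝒬 used as quantifiers. The quantifier ∃ is not added. Let 𝒬⁼ be the family of modalities defined by its sentences on finite, possibly empty, sets.

**Theorem C.** Suppose ML(𝒬) is not blind. Then HL(𝒬), with or without backward modalities, has a Lovász theorem over S if and only if either

* S counts exactly and ML(𝒬⁼) is exact, or
* S has characteristic pᵉ and ML(𝒬⁼) is modular of type (p,{1},{1}) or (p,{1},∗).

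The last theorem applies to arbitrary equivalences. Let Kₙ have n states, all letters at each state, and all edges, including loops.

**Theorem D.** Suppose ≡ refines the equivalence of ML⁺(◇,□), or that of modal logic with counting modulo a composite m. If ≡ has a Lovász theorem over S, then S counts exactly and the structures Kₙ are pairwise inequivalent.

Theorem D contains Comer's negative theorem, since all Kₙ are bisimilar. It also shows that, over our signatures, the prime-modulus theorem of [6] has no analogue for composite m, for any class and any semiring. Indeed, for k ≥ 2, k-variable logic with quantifiers modulo m contains the corresponding modal logic, and it does not distinguish $K_{k+1}$ from $K_{k+1+m}$.

**Sources of the methods.** The one-step viewpoint comes from coalgebraic modal logic [8]. Section 4 adapts the interpolation method of Dvořák [5], used modulo p in [6]. Testing on complete structures comes from [1,2]. Preservation under products is used in [9,4], and the alternating sums of Lemma 3 resemble the radical condition in [4]. The proofs below are self-contained.

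## 3. Types and trees

The *type* tp(a) of a state is the set of formulas true there. Types are ordered by inclusion, and this order is trivial in a Boolean logic.

**Lemma 1.** Two states have the same L\*-type if and only if they have the same letters and, for each available relation, their multisets of successor types are ≈-equivalent.

*Proof.* Let X be a nonempty finite set of types containing those of all the successors. Every tuple of formulas induces a monotone map X → {0,1}ⁿ. Every monotone map arises this way, because an up-set Y is defined within X by $\bigvee_{y\in Y}\bigwedge_{x\in X\setminus Y}\varphi_{y,x}$, where $\varphi_{y,x}\in y\setminus x$. So the condition says that the states agree on all letters and on all formulas beginning with a modality. ∎

In a *tree*, every node is reachable from the root, the root has no incoming edge, and each other node has exactly one, counting all actions together. We use the following trees.

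* ∙ is the unlabelled point, also called a *bare leaf*, and ∙_q is the point labelled q.
* For a finite multiset μ of trees, [μ] has an unlabelled root whose children, all along R, are the roots of the trees in μ. We write [M] for [δ_M].
* For s ∈ {0,1}ⁿ, π_s is the R-path with n nodes whose j-th node carries q if s_j = 1 and is unlabelled otherwise.

For a tree T put h_T = hom(T,·). Suppose the children of its root carry subtrees T_j and are reached by actions R_j. Then

$$h_T(M,a)=\mathbf 1[\,a\text{ has the root letters of }T\,]\cdot\prod_j\ \sum_{b\in R_j(a)}h_{T_j}(M,b).\tag{1}$$

**Lemma 2.** Let F be connected as an undirected graph. Either F maps to no tree, or there is a tree T with hom(F,M) = h_T(M) for all trees M.

*Proof.* If two elements of F have edges to a common element, every homomorphism into a tree identifies them. Merge such pairs until each element has at most one predecessor. This preserves all counts into trees.

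Suppose the result maps to a tree. Then it has no directed cycle, no edge into the root, and no pair joined by two actions. Following predecessors from any element leads to a source, and the two ends of an edge lead to the same source. By connectedness this source is always the root, so the result is a tree. ∎

The next construction will exclude composite moduli. Let P = p₁⋯p_r, where r ≥ 1 and the primes p_j may repeat. Suppose trees $M_j^0,M_j^1$ are given for 1 ≤ j ≤ r. For ε ∈ {0,1}^r, let U_ε have an unlabelled root with the following R-children:

* for each j, the path $\pi_{e_j}$ with $M_j^{\varepsilon_j}$ attached by an R-edge below its last node, where e_j is the j-th unit vector of length r;
* a fixed number of unlabelled R-paths with r nodes, chosen so that the root has out-degree 1 modulo P.

Let α be the multiset of the U_ε with Σε_j even, and β the multiset of those with Σε_j odd.

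**Lemma 3.** Suppose $h_T(M_j^0)\equiv h_T(M_j^1)\pmod{p_j}$ for all j and all trees T. Then α(h_T) ≡ β(h_T) (mod P) for all trees T.

*Proof.* By (1), h_T(U_ε) is an integer polynomial, independent of ε, in the numbers $h_{T'}(M_j^{\varepsilon_j})$ for subtrees T′ of T. Each monomial has the form ∏_j g_j(ε_j), where g_j(0) ≡ g_j(1) (mod p_j). Its alternating sum over ε is ∏_j (g_j(0) − g_j(1)), which is divisible by P. ∎

A *next operator* is a formula scheme ○ such that, at any state with exactly one R-successor, ○φ holds if and only if φ holds at that successor. Then $\bigcirc^{j-1}q$ holds in π_s exactly when s_j = 1. We also have:

> **(†)** Suppose a Boolean logic has a next operator and distinguishes $M_j^0$ from $M_j^1$ for every j. If ε ≠ ε′, then some formula holds at exactly one child of the root of U_ε and at no child of the root of U_{ε′}.

To see this, choose j with ε_j ≠ ε′_j, and a formula φ true in $M_j^{\varepsilon_j}$ and false in $M_j^{\varepsilon'_j}$. Take $\bigcirc^{j-1}q\wedge\bigcirc^r\varphi$.

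**Lemma 4.** Suppose trees M and M′, with roots a and a′, are connected components of A. Then (A,a) and (A,a′) are L\*-equivalent if and only if M and M′ are L-equivalent.

*Proof.* The forward implication is clear. For the converse, take an L\*-formula and replace its global subformulas by their constant truth values in A. It remains to eliminate backward modalities at the roots of trees.

Fix a word w of m actions, and consider paths v₀,…,v_m with this word that start at the root of a tree. We show by induction on φ that "v_m ⊨ φ" is equivalent, uniformly in the tree and the path, to a Boolean combination of statements "v_i ⊨ ψ" with ψ ∈ L. If L is positive, the combination is positive. The case m = 0 then proves the lemma.

Letters and connectives are immediate. A backward modality at v_m sees either nothing or just $v_{m-1}$, depending only on w. It is therefore a Boolean function of its arguments at $v_{m-1}$, and this function is monotone if L is positive.

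For a forward modality along an action R′, apply the induction hypothesis to its arguments and the word wR′. Only finitely many statements about v₀,…,v_m occur. Once the set I of true ones is fixed, each argument becomes an L-formula at the child, so φ becomes an L-formula χ_I at v_m. Take the disjunction over I of "exactly the statements in I hold, and v_m ⊨ χ_I". In the positive case χ_I implies χ_{I′} whenever I ⊆ I′, so the negative conjuncts can be dropped. ∎

**Lemma 5.** Suppose L\* has a Lovász theorem over S. Then there is a family of *tests* (T,θ_T), with T a tree, such that for all trees M and M′,

$$M\equiv_L M'\iff h_T(M)\ \theta_T\ h_T(M')\text{ for every test}.$$

For each test, either θ_T = θ, or θ = θ_{t,P} with t ≥ 1 and θ_T = θ_{1,P}. In particular,

$$h_T(M)\ \theta\ h_T(M')\text{ for all trees }T\ \Longrightarrow\ M\equiv_L M'.\tag{2}$$

*Proof.* Let A be the disjoint union of P copies of M, P copies of M′, and tP+1 copies of K₁. If S counts exactly, use one copy of each. Let a and a′ be the roots of a copy of M and a copy of M′.

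Let F ∈ 𝒞 have root component F₀. Its counts into (A,a) and (A,a′) are c·hom(F₀,M) and c·hom(F₀,M′). Here c is the product of the numbers of unrooted homomorphisms into A from the other components of F.

If F is connected, then c = 1. If S counts exactly, then c > 0 cancels. Otherwise c ≡ 1 (mod P) and c > t. For t = 0, the condition cx θ cy is then equivalent to x θ y. For t ≥ 1, it is equivalent to x θ_{1,P} y. In every case the resulting congruence depends only on F and S. Now apply Lemmas 4 and 2, discarding those F₀ that map to no tree. ∎

## 4. Sufficiency in Theorem A

If L is existential, every formula is a finite disjunction of ∨-free ◇-formulas. These are conjunctive queries expressible in L\*. Their canonical structures form the required class, as in [2].

Suppose L is positive and exact. By Lemma 1, equivalent states have equally many successors of each type along each relation. By induction they also agree on all formulas with negation. So we may replace L by ML(𝒬), which is exact too.

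It remains to treat Boolean logics that are exact or modular. Put 𝔽 = ℚ in the exact case and 𝔽 = 𝔽ₚ in the modular case. In the exact case call every tuple (f₁,…,fₙ), n ≥ 1, *admissible*. In the modular case call it admissible if

* |H| divides n and f₁ = 1, or
* H₀ is a group and |H₀| divides n.

**Lemma 6.** μ ≈ ν if and only if ∏_j μ(f_j) = ∏_j ν(f_j) in 𝔽 for every admissible tuple of functions f_j : X → 𝔽.

*Proof.* The exact case is clear. In the modular case put h = |H|, and put h₀ = |H₀| if H₀ is a group. These groups consist of all h-th and all h₀-th roots of unity in 𝔽ₚ, and h divides h₀.

Suppose μ ≈ ν. If |μ| ≠ 0, then ν = cμ with c ∈ H, and cⁿ = 1 for every admissible length n. If |μ| = |ν| = 0, products of the first kind vanish. Products of the second kind agree, because ν = cμ with c ∈ H₀.

Conversely, suppose all the products agree. The tuple (1,…,1) of length h gives $|\mu|^h=|\nu|^h$.

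If the masses are nonzero, then |ν| = c|μ| with c ∈ H. The tuple (1,…,1,f) of length 2h gives ν(f) = cμ(f) for every f, so ν = cμ.

If both masses vanish, we may assume that H₀ is a group. If μ = 0, then $\nu(f)^{h_0}=0$ for all f, so ν = 0. Otherwise choose g with μ(g) = 1. The tuple (g,…,g) of length h₀ shows that c = ν(g) lies in H₀. The tuple (g,…,g,f) of the same length gives ν(f) = cμ(f). ∎

Define *terms*, which denote ℕ-valued functions of a state, as follows.

* The constant 1 and each letter, read as its indicator function, are terms.
* Products of terms are terms.
* If (τ₁,…,τₙ) is an admissible tuple of terms and R′ is an available relation, then $a\mapsto\prod_j\sum_{b\in R'(a)}\tau_j(b)$ is a term.

A term τ counts the solutions of a conjunction of atoms, with one variable for each summation. Hence it equals hom(F_τ,·) for a structure F_τ. Let 𝒞 consist of all the F_τ.

Fix two structures M and M′, and evaluate terms in 𝔽 on their finitely many states.

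**(i) For each term τ and each c ∈ 𝔽, some formula defines the set of these states where τ = c.**

We use induction on τ. Only the third clause needs an argument. Colour the states by their values of (τ₁,…,τₙ). The colours are definable by induction. By Lemma 6, the value of τ at a state depends only on the ≈-class of its multiset of successor colours. Finitely many such multisets occur, and any two inequivalent ones are separated by a formula. A Boolean combination of these formulas defines τ = c.

**(ii) On these states, the indicator of each formula is an 𝔽-linear combination of terms.**

The span V of the terms is an algebra containing 1, which handles the connectives. Consider $Q_{R'}(\varphi_1,\dots,\varphi_m)$, and let μ_a be the multiset of truth-value patterns at the successors of a. By induction, every 𝔽-valued function of the pattern lies in V.

By multilinearity, a ↦ ∏_j μ_a(f_j) lies in V for every admissible tuple. In this expansion, a required entry f₁ = 1 is kept as the term 1. By Lemma 6, these functions separate each state satisfying the formula from each state that does not. Polynomial interpolation on the finite set of states puts the indicator of the formula in V.

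By (i) and (ii), M and M′ are L\*-equivalent exactly when all terms agree in 𝔽 at their roots. This proves sufficiency for exact counting and for characteristic p.

For characteristic pᵉ, replace each F ∈ 𝒞 by $p^{e-1}$ copies of F glued at the root. This raises each count to the power $p^{e-1}$, and

$$x^{p^{e-1}}\equiv y^{p^{e-1}}\pmod{p^e}\iff x\equiv y\pmod p.$$

This completes the proof of sufficiency. ∎

For example, the logic with the single modality "divisible by 3" has type (3,{±1},{±1}). It is captured by counting, modulo 3, homomorphisms from trees in which every node has an even number of children along each action.

## 5. Necessity in Theorem A

Assume that L is not blind and that L\* has a Lovász theorem over S. Fix tests as in Lemma 5, and write ≡ for L-equivalence of trees. Since ∙ ≢ ∙_q, the semiring is nonzero. Hence no θ_T identifies 0 and 1.

### Step 1. L has a next operator

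Take inequivalent structures with the same root letters and out-degrees. Unravelling them beyond the depth of a distinguishing formula gives trees with the same properties. Some test T separates these trees. By (1), the root of T has a child that is not a bare leaf.

Let D be the full tree of the same depth as T in which every node has all letters and every non-leaf has one child per action. Obtain D′ by replacing all subtrees at depth 1 by bare leaves. Then h_T(D) = 1 and h_T(D′) = 0, so D ≢ D′. By Lemma 1, some Q ∈ 𝒬 contains a singleton δ_s and omits another singleton δ_{s′}.

If L is positive, monotonicity lets us take s = (1,…,1) and s′ = (0,…,0). Put ○φ = Q_R(φ,…,φ). If L is Boolean, let the j-th argument of Q_R be φ, ¬φ, ⊤ or ⊥ according as (s_j,s′_j) is (1,0), (0,1), (1,1) or (0,0).

### Step 2. An invariant of ≈

The formula ○q separates [∙_q] from [∙], so some test T does too. Since [∙] maps to [∙_q], the tree T must map to [∙_q]. It is therefore a star with k ≥ 0 bare leaves and ℓ leaves labelled q. We have ℓ ≥ 1, because the two counts differ. Put θ′ = θ_T.

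Let μ ≈ ν on a colour set X, and let Y ⊆ X be an up-set. Let f send Y to ∙_q and its complement to ∙. The induced map to types is monotone, so $[f_*\mu]\equiv[f_*\nu]$ by Lemma 1. Applying the test T gives

$$|\mu|^k\mu(Y)^\ell\ \ \theta'\ \ |\nu|^k\nu(Y)^\ell.\tag{3}$$

### Step 3. The case where S counts exactly

Here (3) is an equality. Taking Y = X gives |μ| = |ν|. It follows that μ(Y) = ν(Y) for all up-sets Y. Every singleton is the difference of two nested up-sets, so μ = ν. Thus L is exact.

### Step 4. The case θ = θ_{t,P} with t ≥ 1

Now {0} is a class of θ′. By (3), if μ ≈ ν, then μ and ν give positive mass to the same up-sets.

Suppose there is a homomorphism of trees M → M′. Then h_T(M) > 0 implies h_T(M′) > 0. Hence, for every tree T,

$$t\,h_T(M')+P\,h_T(M)\ \ \theta\ \ t\,h_T(M').\tag{4}$$

By (1) and (2), $[t\delta_{M'}+P\delta_M]\equiv[t\delta_{M'}]$. Apply Lemma 1 and consider the up-set generated by tp(M). It must contain tp(M′). So **every L-formula is preserved by homomorphisms between trees**. The formula ¬q is not preserved, so L is positive.

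For multisets on {0,1}ⁿ, write μ ⊑ ν if each element of the support of μ lies below some element of the support of ν. In that case $[\pi_*\mu]$ maps homomorphically to $[\pi_*\nu]$. The formula $Q_R(q,\bigcirc q,\dots,\bigcirc^{n-1}q)$ holds in $[\pi_*\mu]$ exactly when μ ∈ Q. So each Q ∈ 𝒬 is upward closed under ⊑. Consequently Q(φ₁,…,φₙ) is equivalent to

$$\bigvee_{\mu\in Q}\ \bigwedge_{s\in\operatorname{supp}\mu}\Diamond\bigwedge_{j:\,s_j=1}\varphi_j,$$

which has only finitely many distinct disjuncts.

The modality Q of Step 1 contains $\delta_{(1,\dots,1)}$ and omits $\delta_{(0,\dots,0)}$. Being upward closed under ⊑, it makes Q(φ,…,φ) equivalent to ◇φ. Thus L is existential.

It follows that all Kₙ are L\*-equivalent, since they are homomorphically equivalent. The member of 𝒞 that produced the star in Step 2 has d+1 elements for some d ≥ 1. It has $n^d$ homomorphisms to Kₙ, so $n^d\ \theta\ 1$ for all n ≥ 1. Taking n = 2 gives t = 1, and taking n = P gives P = 1. This is case 2 of the theorem.

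### Step 5. The case where θ is congruence modulo P ≥ 2

Here every θ_T equals θ.

**(a) L is Boolean.** By (1) and (2), the type of [μ] depends only on μ modulo P. So ○q holds in $[\delta_{\bullet_q}+P\delta_\bullet]$ and fails in $[P\delta_{\bullet_q}+\delta_\bullet]$. The second tree arises from the first by adding labels, so this is impossible in a positive logic. From now on, (3) applies to all subsets Y.

**(b) There is a prime p dividing P such that, for all trees M and M′,**

$$h_T(M)\equiv h_T(M')\pmod p\text{ for all trees }T\ \Longrightarrow\ M\equiv M'.\tag{5}$$

Suppose not, and write P = p₁⋯p_r. For each j choose inequivalent trees $M_j^0,M_j^1$ whose counts from all trees agree modulo p_j. Form U_ε, α and β as in Section 3.

The U_ε are pairwise inequivalent. Otherwise Lemma 1, (†) and (3) would give 1 ≡ 0 (mod P), because the root degrees are 1 modulo P.

Put $\rho=(P-1)\beta+\delta_{U_{(0,\dots,0)}}$, μ = α+ρ and ν = β+ρ. By Lemma 3, (1) and (2), we have [μ] ≡ [ν]. Both masses are 1 modulo P. Let Y consist of the type of a single U_ε with Σε_j odd. It has mass P−1 in μ and mass P in ν. Now (3) gives $(-1)^\ell\equiv0\pmod P$, a contradiction.

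**(c) ≈ is a relation on vectors over 𝔽ₚ, and P is a power of p.** Represent the elements of a finite set X by distinct paths π_s of one length. These paths are pairwise inequivalent. So, by Lemma 1, μ ≈ ν holds exactly when the corresponding trees [μ] and [ν] are equivalent.

By (1) and (5), multisets that are congruent modulo p are ≈-equivalent. We may therefore regard ≈ as a relation on $\mathbb F_p^X$. In particular 0 ≈ pδₓ. Then (3) gives $p^{k+\ell}\equiv0\pmod P$, so P is a power of p.

**(d) If μ ≈ ν on X and ρ is a multiset on Z, then μ⊗ρ ≈ ν⊗ρ on X×Z.** Define the product M×M′ of two trees recursively. Its root carries the letters common to both roots. Along each action, its children are the products of all pairs of children. By (1), h_T(M×M′) = h_T(M)h_T(M′). So Lemma 5 shows that multiplying by a fixed tree preserves ≡.

Code X and Z injectively in {0,1}ⁿ. Represent x by $\pi_{(x,1,\dots,1)}$ and z by $\pi_{(1,\dots,1,z)}$, both with 2n nodes. Their products are the pairwise inequivalent paths $\pi_{(x,z)}$, and [μ]×[ρ] = [μ⊗ρ]. The claim follows from Lemma 1.

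Taking Z to be a single point shows that ≈ is preserved by scalar multiplication.

**(e) ≈ is preserved by every mass-preserving linear map $\Lambda:\mathbb F_p^X\to\mathbb F_p^{X'}$.** Each vector Λδₓ has mass 1 in 𝔽ₚ. By adding multiples of p, lift these vectors to multisets of one common mass m. Write the lifts as $\sum_{z=1}^m\delta_{f(x,z)}$. Let ρ give mass 1 to each of 1,…,m. Then $\Lambda\mu=f_*(\mu\otimes\rho)$ modulo p. The claim follows from (d), since ≈ is preserved by maps.

**(f) Vectors of nonzero mass.** On a one-point set, let H = {c ∈ 𝔽ₚ : δ ≈ cδ}. By (3), 0 ∉ H. By scalar multiplication and transitivity, H is closed under products. So H is a subgroup of $\mathbb F_p^\times$. By (d), μ ≈ cμ for every μ and every c ∈ H.

Conversely, let μ ≈ ν and f : X → 𝔽ₚ. Apply (e) to the map δₓ ↦ (f(x), 1−f(x)), and then apply (3). This gives

$$|\mu|^k\mu(f)^\ell=|\nu|^k\nu(f)^\ell\quad\text{in }\mathbb F_p.$$

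Taking f = 1 shows that the two masses vanish together. If they are nonzero, the functionals f ↦ μ(f) and f ↦ ν(f) have the same kernel, so ν = cμ for some c. Mapping X to a point and dividing by |μ| gives c ∈ H.

**(g) Vectors of zero mass.** Let V_X be the space of vectors of mass zero in $\mathbb F_p^X$. Every linear map V_X → V_{X′} extends to a mass-preserving map, by sending one δₓ to one δ_{x′}. By (e), all these linear maps preserve ≈.

Suppose some zero-mass pair μ ≈ ν has ν ∉ 𝔽ₚμ. A linear map can kill μ and send ν to any prescribed vector in any V_{X′}. Then all zero-mass vectors are equivalent to 0, and we put H₀ = ∗.

Otherwise, by symmetry, equivalent zero-mass vectors are nonzero multiples of each other. A linear map can send any nonzero zero-mass vector to any other. So the set $H_0=\{c\in\mathbb F_p^\times:\mu\approx c\mu\}$ is the same for all such vectors μ. It is a group, and it contains H by (f).

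Thus L is modular of type (p,H,H₀), and S has characteristic pᵉ. This proves Theorem A. ∎

## 6. Proof of Corollary B

The logic is not blind. If m and n are not E-related, it distinguishes two stars with m+n leaves, of which m and n respectively carry q.

For this logic, μ ≈ ν means that μ(Y) E ν(Y) for all Y ⊆ X. On a one-point set, ≈ is E. So the logic is exact if and only if E is equality.

Suppose it is modular of type (p,H,H₀). Then m E n means that n ∈ Hm modulo p. Let c ∈ H with c ≠ −1. The vectors (1,c) and (c,1) are ≈-equivalent and have nonzero mass. They are therefore proportional, which gives c² = 1. Hence H ⊆ {±1}, and E is one of the listed relations.

Conversely, congruence modulo p gives type (p,{1},{1}). Suppose E is congruence up to sign modulo an odd prime p. Then μ ≈ ν means that μ(Y)² = ν(Y)² in 𝔽ₚ for all Y. Using sets of size one and two, we get μ(x)μ(y) = ν(x)ν(y) for all x and y. Hence ν = ±μ, and the type is (p,{±1},{±1}). Theorem A finishes the proof. ∎

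## 7. Proof of Theorem C

Put L = ML(𝒬⁼). This Boolean logic contains ML(𝒬), so it is not blind.

Every modality in 𝒬⁼ is definable in HL(𝒬). Name the current state x using ↓. Then, with fresh variables, translate a quantifier Qy(χ₁,…,χₙ) as @ₓQ_R(↓y.χ₁,…,↓y.χₙ). Translate y = z as @_y z, and the j-th predicate at y as @_y φ_j. The same works along every available relation. So HL(𝒬) and HL(𝒬⁼) are equally expressive, with or without backward modalities.

**Sufficiency.** Repeat the argument of Section 4 for 𝒬⁼, adding the terms x, ↓x.τ and @ₓτ. Terms are now evaluated at a state together with an assignment. The term x is the indicator that the current state is the value of x. Initially all variables denote the root.

A term counts the solutions of a conjunction of atoms and equalities. After merging equated variables, it is again a homomorphism count. Each formula or term uses finitely many variables, so (i) and (ii) still concern finitely many evaluation points. The operations ↓x and @ₓ merely change the evaluation point, so they commute with Boolean and algebraic operations. Both inductions therefore go through.

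**Reduction to L.** We show that, at roots of trees, every hybrid sentence is equivalent to an L-formula.

A *configuration* is a finite tree W without letters, together with a current node w and an assignment of the variables to nodes of W. Consider root-preserving embeddings of W into trees M. A *basic statement* about such an embedding has one of two forms:

* a node of W carries a given letter;
* χ(v₁,…,v_m) holds in the set of all R′-children in M of a node v of W. Here v₁,…,v_m are the R′-children of v in W, and χ is a formula of the monadic logic of 𝒬 whose predicates are interpreted by L-formulas.

If v has no children in W, the basic statements about its letters and its children are L-formulas evaluated at v.

We claim that, for each configuration, every hybrid formula is equivalent to a Boolean combination of basic statements, uniformly in M and the embedding. Letters, variables and connectives are immediate. The operators ↓ and @ change only the configuration. A backward modality sees at most the parent of w, which lies in W.

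Consider $Q_{R'}(\varphi_1,\dots,\varphi_n)$, and let v₁,…,v_m be the R′-children of w in W. For a successor v_i, apply the induction hypothesis to W with current node v_i. For any other successor y, apply it to W extended by the leaf y. The basic statements that occur are of three kinds:

* basic statements for W;
* L-formulas at y;
* monadic formulas χ(v₁,…,v_m,y) about the R′-children of w.

Fix the truth values of the finitely many statements of the first kind. Then "φ_j holds at y" becomes a monadic formula χ_j(v₁,…,v_m,y), in which equality separates the cases y = v_i from the remaining case. The statement Qy(χ₁,…,χₙ) is basic for W. A disjunction over the possible truth values proves the claim.

Taking W to be a single node gives the asserted equivalence. So Lemmas 4 and 5 hold with the hybrid logic in place of L\*. Section 5 uses nothing else about L\*, except in the last paragraph of Step 4, which is not reached for a Boolean logic. Hence either S counts exactly and L is exact, or S has characteristic pᵉ and L is modular of some type (p,H,H₀).

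**The scalars are trivial.** Suppose that c ≠ 1 lies in H, or that H₀ is a group and c ≠ 1 lies in H₀. Put μ = (1,0) in the first case and μ = (1,p−1) in the second. Regard c as a positive integer and put ν = cμ, so that μ ≈ ν. View μ and ν as sets whose elements are red (first coordinate) or not red. In both cases, multisets of these total masses can be ≈-equivalent only if they are nonzero multiples of each other modulo p.

Refine the colouring of μ by marking one element x, obtaining μₓ. Define ν_y likewise. If μₓ ≈ ν_y, then counting marked elements forces the scalar to be 1. Forgetting the marks then gives ν = μ modulo p, which is false.

So every μₓ is inequivalent to every ν_y. A Boolean combination of separating modalities gives a monadic formula χ(x) that holds for all elements of μ and for no element of ν. Recolour by "x is red and χ(x)". This leaves μ unchanged and turns ν into (0,|ν|), and these two multisets are inequivalent. Hence some monadic sentence separates the original μ and ν. That sentence defines a member of 𝒬⁼, contradicting μ ≈ ν. ∎

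All three cases of Theorem C occur. For 𝒬 = {◇}, the logic ML(𝒬⁼) is exact. If ML(𝒬) has type (p,{1},{1}) or (p,{1},∗), the term argument gives HL(𝒬) a Lovász theorem over 𝔽ₚ, so ML(𝒬⁼) has one of these two types. It has the same type as ML(𝒬), because 𝒬 ⊆ 𝒬⁼ and, in the case ∗, every quantifier is constant on sets of size divisible by p.

## 8. Proof of Theorem D

Suppose first that θ = θ_{t,P}. It suffices to find trees M and M′ that the given modal logic distinguishes, although h_T(M) θ h_T(M′) for all trees T. Indeed, by Lemma 2, the disjoint union of M and M′, rooted at either root, then has θ-equivalent counts from every structure. The two rooted structures are thus ≡-equivalent but modally inequivalent, a contradiction.

For ML⁺(◇,□), take $[t\delta_{\bullet_q}+P\delta_\bullet]$ and $[t\delta_{\bullet_q}]$. The formula □q separates them. Their counts agree by (1) and (4), which also holds when t = 0.

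Now consider counting modulo a composite m. We may assume P ≥ 2, since θ_{t,2P} refines θ_{t,P}. Write P = p₁⋯p_r, and put $M_j^0=\bullet$ and $M_j^1=[p_j\delta_\bullet]$. Their counts from trees agree modulo p_j. The logic distinguishes them, because m does not divide p_j. The modality "congruent to 1 modulo m" is a next operator, so by (†) the logic distinguishes all the U_ε.

Put γ = α+β, M = [α+tγ] and M′ = [β+tγ]. For each tree T, the numbers (α+tγ)(h_T) and (β+tγ)(h_T) are congruent modulo P by Lemma 3. They are either both zero or both at least t. By (1), M and M′ therefore have θ-equivalent counts from all trees. But their roots have t+1 and t children of the type of $U_{(0,\dots,0)}$, respectively, so the logic distinguishes them.

Hence S counts exactly. One-element structures cannot separate [∙] from [∙_q], so 𝒞 contains a structure with d+1 elements for some d ≥ 1. It has $n^d$ homomorphisms to Kₙ, and so it separates all the Kₙ. ∎
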